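\documentclass[12pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{geometry}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bx}{{\bf x}}
\newcommand{\be}{{\bf e}}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{conj}{Conjecture}
\newtheorem{ques}{Question}

\title{Sharp constants in Wilf's inequality for large multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Let $\Lambda$ be a numerical semigroup with conductor $c$,
  multiplicity $m$ and embedding dimension $k$, and let $c'$ count its
  elements below $c$. Wilf asked whether $c'/c \ge 1/k$, and Zhai
  proved this up to an error term governed by $m$. We show that for
  positive integers $j$ with $k \ge 26j + 5$, Zhai's inequality remains
  true when $k$ is replaced by $k - j$ and $m$ by the sum of the
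  $j + 1$ smallest generators. In the same range we prove that
  \[ \frac{c'}{c} > \frac{1}{k - j} \qquad \text{whenever} \qquad
  m^j \ge (100k)^{2k} c^{j - 1}. \]
  The constant $1/(k - j)$ is best possible, and so is the hypothesis,
  apart from the factor depending on $k$. In particular, for
  $k \ge 31$ the infimum of $c'/c$ over semigroups of large
  multiplicity is exactly $1/(k - 1)$, which answers a question of Zhai
  for these $k$.
\end{abstract}

\section{Introduction}

A \emph{numerical semigroup} is a set $\Lambda$ of non-negative
integers that contains $0$, is closed under addition, and omits only
finitely many non-negative integers. We always assume that it omits at
least one. Write $g_1 < g_2 < \cdots < g_k$ for its minimal generators.
Their number $k = e(\Lambda)$ is the \emph{embedding dimension}, and
$g_1 = m(\Lambda)$ is the \emph{multiplicity}. The \emph{conductor}
$c(\Lambda)$ is the least integer from which on every integer belongs
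to $\Lambda$, and $c'(\Lambda)$ is the number of elements of $\Lambda$
below the conductor. We drop $\Lambda$ from the notation when no
confusion can result.

The following question of Wilf \cite{Wilf} is now usually stated as a
conjecture.

\begin{conj}[Wilf]
  Every numerical semigroup $\Lambda$ satisfies
  \[ \frac{c'(\Lambda)}{c(\Lambda)} \ge \frac{1}{e(\Lambda)}. \]
\end{conj}

Equality holds when $k = 2$, and also for the semigroups generated by
$k, nk + 1, \ldots, nk + k - 1$. The conjecture was proved for
$k \le 3$ by Fr\"oberg, Gottlieb and H\"aggkvist \cite{FGH}, and for
$c \le 3m$ and for $m \le 3k$ by Eliahou \cite{Eliahou1, Eliahou2}. For
arbitrary $\Lambda$, Zhai \cite[Theorem 1]{Zhai} proved that
\begin{equation} \label{eq: zhai}
  c' \ge \frac{c}{k} - \frac{(m - 1)(k - 2)}{2k}.
\end{equation}
He deduced that, for fixed $k$ and $\epsilon > 0$, only finitely many
semigroups have $c'/c \le 1/k - \epsilon$. Recently Svoray
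\cite[Theorem A]{Svoray} proved the conjecture for $k = 4$ and showed
that it has at most finitely many counterexamples altogether.

For $k \ge 3$, the equality cases above all have $m = k$. This led Zhai
to ask whether the constant $1/k$ can be improved when the multiplicity
is large. Let $F(M, k)$ be the infimum of $c'/c$ among semigroups of
embedding dimension $k$ and multiplicity greater than $M$. Question 1
of \cite{Zhai} asks for the value of
$\alpha_k = \lim_{M \to \infty} F(M, k)$. The closest earlier result to
ours is \cite[Theorem C]{Svoray}. It states that
$\alpha_3 = \sqrt{2} - 1$ and that, for $k \ge 3$ and $d = k - 1$,
\begin{equation} \label{eq: svoray}
  \frac{1}{k} \left( 1 + \frac{1 - 16^{-1/d}}{15(3d^2 - 2)} \right)
  \le \alpha_k \le \frac{1}{1 + \sqrt{d}}.
\end{equation}

We prove three theorems. The first says that small generators other
than $m$ can be left out of the count in \eqref{eq: zhai}, provided
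that they are added to the error term. The main case is that of an
integer $q = j$. Fractional values are allowed so that small embedding
dimensions are covered too.

\begin{thm} \label{thm: main}
  Let $\Lambda$ have embedding dimension $k \ge 6$, let
  $0 < q \le (k - 5)/26$, and put $j = \lceil q \rceil$ and
  $G = g_1 + \cdots + g_{j + 1}$. Then
  \[ c'(\Lambda) \ge \frac{c(\Lambda)}{k - q}
  - \frac{(G - 1)(k - q - 2)}{2(k - q)}. \]
\end{thm}

\noindent Setting $q = 0$ in this formula gives \eqref{eq: zhai}. Our
second theorem has no error term, and its hypothesis involves only the
multiplicity and the conductor.

\begin{thm} \label{thm: exact}
  Let $\Lambda$, $k$, $q$ and $j$ be as in Theorem \ref{thm: main}. If
  $m(\Lambda)^j \ge (100k)^{2k} c(\Lambda)^{j - 1}$, then
  \[ \frac{c'(\Lambda)}{c(\Lambda)} > \frac{1}{k - q}. \]
\end{thm}

For the largest admissible $q$ the bound is $26/(25k + 5)$, which
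exceeds Wilf's by a factor bounded away from $1$. For integer $q$,
neither theorem remains true with a larger constant in place of
$1/(k - q)$. The optimal constant therefore turns out to be a step
function of the size of $m$ relative to $c$.

\begin{thm} \label{thm: steps}
  Let $0 < \theta < 1$, let $j = \lceil \theta/(1 - \theta) \rceil$,
  and let $k \ge 26j + 5$. Along any sequence of distinct numerical
  semigroups of embedding dimension $k$ with
  $\log m / \log c \to \theta$, we have
  \[ \frac{c'}{c} > \frac{1}{k - j} \]
  for all but finitely many terms. There is such a sequence along which
  $c'/c \to 1/(k - j)$.
\end{thm}

\noindent The case $j = 1$ of our results sharpens both sides of
\eqref{eq: svoray} for every $k \ge 6$, and it answers Zhai's question
for $k \ge 31$.

\begin{cor} \label{cor: question}
  Let $M \ge (100k)^{2k}$. If $k \ge 31$, then $F(M, k) = 1/(k - 1)$,
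  and the infimum is not attained. If $6 \le k \le 30$, then
  $26/(25k + 5) \le F(M, k) \le 1/(k - 1)$.
\end{cor}

We do not settle Wilf's conjecture in the finitely many cases left by
\cite{Svoray}, and we do not determine $\alpha_k$ for
$4 \le k \le 30$.

Section \ref{sec: apery} recalls how the Ap\'ery set gives rise to a
subset of $\bb{Z}^{k - 1}$ that tiles by translations. Section
\ref{sec: tiles} contains the main work, an inequality for such tiles.
The theorems and the corollary are derived from it in Section
\ref{sec: proofs}, and Section \ref{sec: conclusions} describes what
remains open.

\section{Ap\'ery sets and tiles} \label{sec: apery}

The \emph{Ap\'ery set} $A(\Lambda)$ consists of the least element of
$\Lambda$ in each residue class modulo $m$. Equivalently, it consists
of those $a \in \Lambda$ for which $a - m \notin \Lambda$. In
particular, its elements are at most $c + m - 1$. The next lemma is a
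restatement of \cite[Lemma 1]{Zhai}.

\begin{lem} \label{lem: mean}
  With $C = c + m - 1$, we have
  \[ \frac{1}{m} \sum_{a \in A(\Lambda)} (C - a)
  = c' + \frac{m - 1}{2}. \]
\end{lem}
\begin{proof}
  For an integer $t \ge 0$, we have $a + tm < c$ exactly when
  $(t + 1)m \le C - a$. So the class of $a$ contributes
  $\lfloor (C - a)/m \rfloor$ to $c'$. The fractional parts of the
  numbers $(C - a)/m$ are $0, 1/m, \ldots, (m - 1)/m$ in some order,
  and they add up to $(m - 1)/2$.
\end{proof}

Let $O^d$ denote the set of points of $\bb{Z}^d$ with non-negative
coordinates. We call a finite set $S \subset O^d$ a \emph{tile} if it
has the following two properties.
\begin{itemize}
\item If $\bx \in S$, $\bx' \in O^d$ and $\bx' \le \bx$ in every
  coordinate, then $\bx' \in S$.
\item For some subgroup $\Gamma \subset \bb{Z}^d$, every coset of
  $\Gamma$ contains exactly one point of $S$.
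\end{itemize}
The following construction is taken from the proof of
\cite[Theorem 1]{Zhai}.

\begin{lem} \label{lem: tile}
  Let $d = k - 1$ and $\pi(\bx) = \sum_{i = 1}^d x_i g_{i + 1}$. There
  is a tile $S \subset O^d$ that $\pi$ maps bijectively onto
  $A(\Lambda)$.
\end{lem}
\begin{proof}
  Each $a \in A(\Lambda)$ is a sum of generators other than $m$. Choose
  the lexicographically first $\bx \in O^d$ with $\pi(\bx) = a$, and
  let $S$ be the set of chosen points.

  Suppose that $\bx \in S$ and ${\bf 0} \le \bx' \le \bx$. Then
  $\pi(\bx') \in A(\Lambda)$, since $\pi(\bx') - m \in \Lambda$ would
  imply $\pi(\bx) - m \in \Lambda$. If some $\bx'' \in O^d$ with
  $\pi(\bx'') = \pi(\bx')$ preceded $\bx'$, then $\bx - \bx' + \bx''$
  would precede $\bx$, against the choice of $\bx$. Hence
  $\bx' \in S$. The second property holds with
  $\Gamma = \pi^{-1}(m\bb{Z})$, because $A(\Lambda)$ meets each residue
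  class modulo $m$ once.
\end{proof}

\section{Bounds on tiles in $\bb{Z}^d$} \label{sec: tiles}

Throughout this section, $S \subset O^d$ is a tile and $k = d + 1$. We
fix positive reals $y_1, \ldots, y_d$, put
$\pi(\bx) = \sum_i x_i y_i$, and fix a real $C$ with $\pi \le C$ on
$S$. The symbols $\E$ and $\Pr$ refer to a uniformly random point of
$S$, and $\be_1, \ldots, \be_d$ are the unit vectors. Define functions
on $S$ by
\[ \delta = C - \pi(\bx), \qquad u_i = x_i y_i, \qquad
v_i = y_i \max \{ t \mid \bx + t\be_i \in S \}, \qquad
\varepsilon_i = \delta - v_i. \]
All of them are non-negative, since $\varepsilon_i$ is the value of
$\delta$ at a point of $S$. They satisfy
\begin{equation} \label{eq: total}
  \delta + u_1 + \cdots + u_d = C.
\end{equation}

An \emph{$i$-line} is a non-empty intersection of $S$ with a line
parallel to $\be_i$. On an $i$-line with $\ell$ points, $u_i$ takes the
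values $0, y_i, \ldots, (\ell - 1) y_i$, and $v_i$ takes the same
values in the opposite order. Thus $u_i$ and $v_i$ have the same
average on every $i$-line. Put
\[ \lambda = \E \delta, \qquad
\lambda_i = \E u_i = \E v_i \le \lambda, \qquad
Q = \sum_{i = 1}^d \E \varepsilon_i. \]
Taking expectations in \eqref{eq: total} gives
\begin{equation} \label{eq: Q}
  Q = k\lambda - C.
\end{equation}
The inequality $Q \ge 0$ is \cite[Lemma 3]{Zhai}, and it does not use
the subgroup $\Gamma$. To improve it, we estimate the quantity
\[ I = \int_0^\infty h(T)^2 \, dT, \qquad \text{where} \quad
h(T) = \Pr(\delta \ge T), \]
from both sides. If $\delta'$ is an independent copy of $\delta$, then
$I = \E \min(\delta, \delta')$, so $0 \le I \le \lambda$.

The upper bound on $I$ is the only place where $\Gamma$ is used. The
idea behind step (a) below, which is to count coincidences between
points shifted out of $O^d$, appears for unit shifts in
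\cite[Lemma 2.7]{Svoray}. Here we shift by about the same weight $T$ in
every direction, also count the points that such a shift would leave
inside $O^d$, and integrate over $T$.

\begin{lem} \label{lem: upper}
  We have $3(k - 1) I \le (k + 1)\lambda + 6Q$.
\end{lem}
\begin{proof}
  Fix $T > 0$, and put $t_i = \lceil T/y_i \rceil$ and
  $Y = \{ \bx \in S \mid \delta(\bx) \ge T \}$. For each $i$, define
  \[ Y_i^- = \{ \bx \in Y \mid x_i < t_i \}, \qquad
  Y_i^+ = Y \setminus Y_i^-, \qquad
  B_i = \{ \bx \in Y \mid \bx + t_i \be_i \notin S \}. \]
  Note that $B_i$ is the set on which $v_i < T \le \delta$. Let $X_i$
  be the set of points of $S$ that are congruent modulo $\Gamma$ to a
  point of $Y_i^- - t_i \be_i$. Then $|X_i| = |Y_i^-|$. We need three
  estimates.

  (a) \emph{If $i \ne l$, then
  $|X_i \cap X_l| \le |Y_i^- \cap B_l| + |Y_l^- \cap B_i|$.}
  A point of $X_i \cap X_l$ gives $\bx \in Y_i^-$ and $\bx' \in Y_l^-$
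  with $\bx - t_i \be_i \equiv \bx' - t_l \be_l$, and it is determined
  by either of them. The points $\bx + t_l \be_l$ and
  $\bx' + t_i \be_i$ are congruent. They are distinct, because the
  $i$th coordinate is less than $t_i$ in the first and at least $t_i$
  in the second. So they are not both in $S$, which means that
  $\bx \in B_l$ or $\bx' \in B_i$.

  (b) \emph{For all $i$ and $l$, we have
  $X_i \cap Y_l^+ \subset B_i \cap Y_l^+$.}
  If $\bx \in X_i \cap Y$, then $\bx + t_i \be_i$ is congruent to a
  point of $Y_i^-$ and has a larger $i$th coordinate than that point.
  Hence it is not in $S$.

  (c) \emph{If $i \ne l$, then $|Y_i^+ \cap Y_l^+| \le h(3T)|S|$.}
  Subtracting $t_i \be_i + t_l \be_l$ from a point of this intersection
  gives a point of $S$ with $\delta \ge 3T$.

  Now let $f = \sum_i ({\bf 1}_{X_i} + {\bf 1}_{Y_i^+})$, so that
  $\E f = d\,h(T)$. Expanding the square and using (a), (b) and (c), we
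  find that
  \begin{align*}
    \sum_{\bx \in S} f(\bx)^2
    &= d|Y| + \sum_{i \ne l} |X_i \cap X_l|
    + 2 \sum_{i, l} |X_i \cap Y_l^+|
    + \sum_{i \ne l} |Y_i^+ \cap Y_l^+| \\
    &\le d|Y| + 2 \sum_{i, l}
    \left( |B_i \cap Y_l^-| + |B_i \cap Y_l^+| \right)
    + d(d - 1) h(3T) |S| \\
    &= d|Y| + 2d \sum_i |B_i| + d(d - 1) h(3T) |S|.
  \end{align*}
  Since $(\E f)^2 \le \E f^2$, it follows that
  \[ d\,h(T)^2 \le h(T) + 2 \sum_i \Pr(v_i < T \le \delta)
  + (d - 1) h(3T). \]
  Integration over $T > 0$ gives
  $dI \le \lambda + 2Q + (d - 1)\lambda/3$, which is the claim.
\end{proof}

Thus $I$ cannot be much larger than $\lambda/3$ when $k$ is large and
$Q$ is small compared with $k\lambda$. The next lemma shows that in the
same situation $I$ cannot be much smaller than $\lambda/2$, unless many
of the weights $y_i$ are at least of the order of $\lambda$.

\begin{lem} \label{lem: lower}
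  We have
  \[ 2C(\lambda - I) \le k\lambda^2
  + \sum_{i = 1}^d \min(y_i I, \lambda^2). \]
\end{lem}
\begin{proof}
  Let $H(s) = \int_s^\infty h(T) \, dT = \E \max(\delta - s, 0)$ for
  $s \ge 0$. Using an independent copy $\delta'$ of $\delta$, we see
  that
  \begin{equation} \label{eq: H}
    \E H(\delta) = \lambda - I, \qquad
    \E [\delta H(\delta)]
    \le \E [\delta \delta' {\bf 1}_{\delta < \delta'}]
    \le \frac{\lambda^2}{2}.
  \end{equation}

  Fix $i$. Put $p(T) = \Pr(v_i \ge T)$, $p_t = p(t y_i)$ and
  $H_i(s) = \int_s^\infty p(T) \, dT$. We have $p \le h$, and $h - p$
  has integral $\lambda - \lambda_i$. Since $H$ is non-increasing,
  \[ H(\delta) \le H(v_i) \le H_i(v_i) + \lambda - \lambda_i. \]

  For an integer $t \ge 0$, a point with $v_i = t y_i$ has $x_i$ points
  below it on its $i$-line. These are exactly the points of that line
  with $v_i \ge (t + 1) y_i$. Hence
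  $\E [u_i {\bf 1}_{v_i = t y_i}] = y_i p_{t + 1}$. Also
  $H_i(t y_i) = y_i \sum_{b > t} p_b$ and
  $\lambda_i = y_i \sum_{b \ge 1} p_b$. Therefore
  \[ \E [u_i H_i(v_i)] = y_i^2 \sum_{1 \le a \le b} p_a p_b
  = \frac{\lambda_i^2 + J_i}{2}, \qquad \text{where} \quad
  J_i = y_i^2 \sum_{a \ge 1} p_a^2. \]
  We have $J_i \le \lambda_i^2 \le \lambda^2$, and also
  $J_i = y_i \int_0^\infty p(T)^2 \, dT \le y_i I$. It follows that
  \[ \E [u_i H(\delta)]
  \le \frac{\lambda_i^2 + J_i}{2} + \lambda_i(\lambda - \lambda_i)
  \le \frac{\lambda^2 + \min(y_i I, \lambda^2)}{2}. \]
  To finish, multiply \eqref{eq: total} by $2H(\delta)$, take
  expectations, and apply this bound and \eqref{eq: H}.
\end{proof}

To deal with the large weights, we use a direction $z$ in which the
lines are long. Put $L_z = u_z + v_z + y_z$. On a $z$-line with $\ell$
points, this function has the constant value $\ell y_z$. The averages
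of $u_z$ and $u_z v_z$ on that line are $(\ell - 1) y_z/2$ and
$(\ell - 1)(\ell - 2) y_z^2/6$. Consequently,
\begin{equation} \label{eq: length}
  \E [u_z L_z] = 3 \E [u_z v_z] + 2 y_z \lambda_z
  \le 3 \E [u_z \delta] + 2 y_z \lambda_z.
\end{equation}

\begin{lem} \label{lem: residue}
  For $i \ne z$, we have
  \[ \E \varepsilon_i \ge
  \E \left[ \frac{u_z y_i}{y_i + L_z} \right] - \frac{y_z}{2}. \]
\end{lem}
\begin{proof}
  It suffices to prove this for averages over a single $z$-line. Choose
  a point of the line uniformly, and independently choose $\xi$
  uniformly in $[0, y_z)$. Then $\delta + \xi$ is uniform on an
  interval of length $L_z$. Its least non-negative residue modulo $y_i$
  therefore has density at most $\beta = 1/y_i + 1/L_z$. A non-negative
  random variable with density at most $\beta$ has mean at least
  \[ \frac{1}{2\beta} = \frac{L_z}{2} \cdot \frac{y_i}{y_i + L_z}. \]
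  Now $\varepsilon_i + \xi$ is non-negative and congruent to
  $\delta + \xi$ modulo $y_i$, so it is at least this residue. The
  lemma follows, because $\xi$ has mean $y_z/2$ and the average of
  $u_z$ on the line is less than $L_z/2$.
\end{proof}

Together, the last three lemmas give the inequality that we need.

\begin{lem} \label{lem: key}
  Suppose that $k \ge 6$, $0 < q \le (k - 5)/26$ and
  $j = \lceil q \rceil$. Let $Z$ be a set of $j$ indices such that
  $\E x_z \ge 500k^2$ for all $z \in Z$, and put
  $R = \sum_{z \in Z} \lambda_z$. Then
  \[ (k - q)\lambda \ge C + \frac{R}{500k}. \]
\end{lem}
\begin{proof}
  The hypothesis on $Z$ implies that $\lambda > 0$, so we may scale $C$
  and the weights to make $\lambda = 1$. Put $\eta = 1/(500k^2)$. Then
  \[ 0 < R \le j, \qquad 3j \le k, \qquad
  y_z \le \eta \lambda_z \le \eta \quad (z \in Z). \]
  Suppose that the conclusion fails. By \eqref{eq: Q}, this means that
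  \begin{equation} \label{eq: contrary}
    Q < q + k\eta R.
  \end{equation}
  Define $\rho \ge 0$ by
  $\sum_{i \notin Z} \E \varepsilon_i = \rho R$. Since
  $\sum_{z \in Z} \E \varepsilon_z = j - R$, we have
  \begin{equation} \label{eq: rho}
    Q = j - (1 - \rho) R, \qquad C = k - j + (1 - \rho) R.
  \end{equation}
  As $q - j \le (q - j) R/j$, it follows from \eqref{eq: contrary} and
  \eqref{eq: rho} that
  \begin{equation} \label{eq: rho bound}
    \rho < \frac{q}{j} + k\eta \le 1 + k\eta.
  \end{equation}

  \emph{Step 1: a bound on the $L_z$.}
  Let $U = \sum_{z \in Z} u_z$, so that $0 \le U \le C$ and $\E U = R$.
  For $i \notin Z$, the function $U$ is constant on $i$-lines. Hence
  $\E [U u_i] = \E [U v_i] = \E [U(\delta - \varepsilon_i)]$. Summing
  over these $i$ and using \eqref{eq: total} gives
  \[ (k - j) \E [U\delta]
  = \E [U(C - U)] + \sum_{i \notin Z} \E [U \varepsilon_i]
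  \le C(1 + \rho) R. \]
  By \eqref{eq: rho}, this says that
  \[ \frac{\E [U\delta]}{R}
  \le 1 + \rho + (1 - \rho) \frac{(1 + \rho) R}{k - j}. \]
  If $\rho \le 1$, then $(1 + \rho) R \le 2j \le k - j$, and the right
  side is at most $2$. If $\rho > 1$, it is at most
  $1 + \rho < 2 + k\eta$. In both cases \eqref{eq: length} yields
  \begin{equation} \label{eq: Lbar}
    \bar{L} := \frac{1}{R} \sum_{z \in Z} \E [u_z L_z]
    \le 3(2 + k\eta) + 2\eta \le 6(1 + k\eta).
  \end{equation}

  \emph{Step 2: a bound on the weights.}
  Fix $i \notin Z$ and sum Lemma \ref{lem: residue} over $z \in Z$. The
  numbers $u_z(\bx)/(R|S|)$ form a probability distribution on
  $Z \times S$, and the function $L \mapsto y_i/(y_i + L)$ is convex.
  Jensen's inequality therefore gives
  \[ j \, \E \varepsilon_i \ge
  \frac{R y_i}{y_i + \bar{L}} - \frac{\eta R}{2}. \]
  Summing over $i \notin Z$ and using \eqref{eq: rho bound}, we obtain
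  \[ \sum_{i \notin Z} \frac{y_i}{y_i + \bar{L}}
  \le j\rho + \frac{k\eta}{2}
  \le q + \left( j + \frac{1}{2} \right) k\eta. \]
  By \eqref{eq: Lbar}, we have
  $y_i + \bar{L} \le (1 + k\eta)(y_i + 6)$. Including the indices in
  $Z$, and recalling that $k^2 \eta = 1/500$ and $q \le j \le k/3$, we
  conclude that
  \begin{align*}
    \sum_{i = 1}^d \frac{y_i}{y_i + 6}
    &\le (1 + k\eta)
    \left( q + \left( j + \frac{1}{2} \right) k\eta \right)
    + \frac{j\eta}{6} \\
    &\le q + (2j + 1) k\eta \le q + \frac{1}{500}.
  \end{align*}

  \emph{Step 3: the contradiction.}
  Put $s = (k - 5)/26 + 1/500$. The last sum is at most $s$, and
  \eqref{eq: contrary} gives $Q \le s$, so $C \ge k - s$. Bounding a
  minimum by a weighted average, we have
  \[ \min(y_i I, 1)
  \le \frac{6}{y_i + 6} \cdot y_i I + \frac{y_i}{y_i + 6}
  = (1 + 6I) \frac{y_i}{y_i + 6}. \]
  Lemma \ref{lem: lower} thus gives
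  $2(k - s)(1 - I) \le k + s(1 + 6I)$. Combining this with Lemma
  \ref{lem: upper}, we get
  \[ \frac{k - 3s}{2(k + 2s)} \le I \le \frac{k + 1 + 6s}{3(k - 1)}, \]
  and after clearing denominators,
  \[ k(k - 5) \le s(25k + 24s - 5). \]
  On the other hand, $24s \le k - 4$, and $s > k/156$ because
  $k \ge 6$. Hence
  \[ s(25k + 24s - 5) \le 26ks - 9s
  < k(k - 5) + \frac{26k}{500} - \frac{9k}{156} < k(k - 5). \]
  This is a contradiction.
\end{proof}

\section{Proofs of the main theorems} \label{sec: proofs}

In the next two proofs, $S$ is the tile of Lemma \ref{lem: tile}, with
$d = k - 1$, $y_i = g_{i + 1}$ and $C = c + m - 1$. By Lemma
\ref{lem: mean},
\begin{equation} \label{eq: lambda}
  \lambda = c' + \frac{m - 1}{2}.
\end{equation}
For Theorem \ref{thm: main}, we create the long lines required by Lemma
\ref{lem: key} by subdividing $S$.

\begin{proof}[Proof of Theorem \ref{thm: main}]
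  Let $Z = \{ 1, \ldots, j \}$, and put
  $G' = \sum_{z \in Z} y_z = G - m$. For a positive integer $N$, let
  $\phi: \bb{Z}^d \to \bb{Z}^d$ multiply the first $j$ coordinates by
  $N$, and let $P = \{ 0, \ldots, N - 1 \}^j \times \{ 0 \}^{d - j}$.
  Every point of $\bb{Z}^d$ can be written uniquely as
  $\phi(\bx) + {\bf p}$ with ${\bf p} \in P$, and $\bx$ is a
  coordinatewise non-decreasing function of that point. Hence
  $S_N = \phi(S) + P$ is a tile, with subgroup $\phi(\Gamma)$.

  Give the coordinates $z \in Z$ the weights $y_z/N$, and keep the
  other weights unchanged. Every point of $S_N$ then has weight at most
  $C + G'$. With this constant in place of $C$, the mean of $\delta$ on
  $S_N$ is $\lambda + G'(N + 1)/(2N)$. Each coordinate in $Z$ has mean
  at least $(N - 1)/2$, so Lemma \ref{lem: key} applies for all large
  $N$. Letting $N \to \infty$, we obtain
  \[ (k - q) \left( \lambda + \frac{G'}{2} \right) \ge C + G'. \]
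  By \eqref{eq: lambda}, this reads
  \[ (k - q) \left( c' + \frac{G - 1}{2} \right) \ge c + G - 1, \]
  and solving for $c'$ gives the theorem.
\end{proof}

Under the hypothesis of Theorem \ref{thm: exact}, the tile already has
long lines in $j$ directions. The surplus in Lemma \ref{lem: key} then
absorbs the error term.

\begin{proof}[Proof of Theorem \ref{thm: exact}]
  Put $K = 500k^2$, and let $Z_0$ be the set of indices $i$ with
  $\E x_i \ge K$. We claim that $|Z_0| \ge j$.

  Suppose instead that $|Z_0| \le j - 1$. By Markov's inequality, at
  least half of the $m$ points of $S$ satisfy
  $\sum_{i \notin Z_0} x_i \le 2dK$. For these points, the coordinates
  outside $Z_0$ can be chosen in at most
  \[ \binom{2dK + d}{d} \le \big( 3(2K + 1) \big)^d
  \le (3003k^2)^d \]
  ways. Since $c \ge m$, every coordinate of a point of $S$ is at most
  $C/m < 2c/m$, and so takes at most $3c/m$ values. Thus
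  \[ \frac{m}{2} \le (3003k^2)^d
  \left( \frac{3c}{m} \right)^{j - 1}. \]
  As $2 \cdot 3^{j - 1} \le 3^d$, this gives
  $m^j \le (9009k^2)^d c^{j - 1} < (100k)^{2k} c^{j - 1}$, contrary to
  the hypothesis. The claim follows.

  Apply Lemma \ref{lem: key} to any $Z \subset Z_0$ with $j$ elements.
  All the weights exceed $m$, so $R \ge Km$. By \eqref{eq: lambda},
  \[ (k - q) \left( c' + \frac{m - 1}{2} \right)
  \ge c + m - 1 + km. \]
  Since $(k - q)(m - 1)/2 < km$, we conclude that $(k - q) c' > c$.
\end{proof}

It remains to show that the constants cannot be improved. The examples
come from the second family of equality cases in the introduction, by
replacing its smallest generator with $j + 1$ generators.

\begin{lem} \label{lem: example}
  Let $j \ge 1$, $r \ge 2$ and $N \ge 2$ be integers, put
  $D = rjN^{j + 1}$, and let $B \ge D$ be a multiple of $r$. There is a
  numerical semigroup with embedding dimension $r + j$ and multiplicity
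  $rN^j$ such that
  \[ B \le c \le B + D, \qquad
  \frac{B - D}{r} \le c' \le \frac{B}{r} + D. \]
\end{lem}
\begin{proof}
  Put $\mu = N^j$, and let $\Lambda_0$ be generated by $\mu$ together
  with $\mu + N^i$ for $0 \le i < j$. If $0 \le a < \mu$ has base $N$
  digits $a_0, \ldots, a_{j - 1}$, then $\sum_i a_i (\mu + N^i)$ is an
  element of $\Lambda_0$ that is congruent to $a$ modulo $\mu$ and less
  than $jN\mu$. Hence $r\Lambda_0$ contains every multiple of $r$ that
  is at least $D$.

  Let $\Lambda$ be generated by $r\Lambda_0$ and
  $B + 1, \ldots, B + r - 1$. It contains every integer that is at
  least $B + D$. Its elements up to $B$ are those of $r\Lambda_0$, and
  in particular $B - 1 \notin \Lambda$. This proves the bounds on $c$
  and $c'$.

  The $j + 1$ generators coming from $\Lambda_0$ lie in
  $[r\mu, 2r\mu)$, and $2r\mu \le B$. So they are minimal generators,
  and $m = r\mu$. If $B + i$, with $0 < i < r$, were a sum of two
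  positive elements of $\Lambda$, then both would be less than $B$ and
  hence divisible by $r$, which is impossible. Thus
  $e(\Lambda) = (j + 1) + (r - 1)$.
\end{proof}

With $r = k - j$, these semigroups have embedding dimension $k$, and
\begin{equation} \label{eq: limit}
  \frac{c'}{c} \to \frac{1}{k - j} \qquad \text{whenever} \qquad
  \frac{B}{N^{j + 1}} \to \infty.
\end{equation}
In that case also $(g_1 + \cdots + g_{j + 1})/c \to 0$. So for $q = j$,
the coefficient of $c$ in Theorem \ref{thm: main} is optimal.

\begin{proof}[Proof of Theorem \ref{thm: steps}]
  The definition of $j$ means that
  $(j - 1)/j < \theta \le j/(j + 1)$. Only finitely many numerical
  semigroups have a given conductor, so $c \to \infty$ along the
  sequence. Then $m^j/c^{j - 1} \to \infty$, and the first assertion
  follows from Theorem \ref{thm: exact} with $q = j$.

  For the second, apply Lemma \ref{lem: example} with $r = k - j$ and
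  $B = r \lceil N^{j/\theta} \log N \rceil$, and let $N \to \infty$.
  Then $\log m / \log c \to \theta$. Since $j/\theta \ge j + 1$, the
  limit \eqref{eq: limit} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: question}]
  Theorem \ref{thm: exact} with $q = \min(1, (k - 5)/26)$ gives the
  lower bounds, with strict inequality for each individual semigroup.
  For the upper bound, apply \eqref{eq: limit} with $j = 1$, a fixed
  $N > M$, and $B \to \infty$.
\end{proof}

The examples also show that, for $q = j$, the hypothesis of Theorem
\ref{thm: exact} cannot be weakened except in the factor depending on
$k$. For $j \ge 2$, apply Lemma \ref{lem: example} with $j - 1$ in
place of $j$ and $r = k - j + 1$. This gives sequences along which
$m^j/c^{j - 1}$ tends to $0$ as slowly as we like, while $c'/c$ tends
to the smaller constant $1/(k - j + 1)$. For $j = 1$, the equality
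cases with $m = k$ show that some lower bound on $m$ is needed.

\section{Concluding remarks} \label{sec: conclusions}

The constant $26$ has not been optimized, but some restriction on $k$
in terms of $j$ is necessary. For example, Svoray's value
$\alpha_3 = \sqrt{2} - 1$ shows that the conclusion of Theorem
\ref{thm: exact} fails for $k = 3$ and $q = 1$. Our method cannot reach
the smallest embedding dimensions, since for $k \le 5$, Lemmas
\ref{lem: upper} and \ref{lem: lower} are both consistent with $Q = 0$
and $I = \lambda/2$. In view of Corollary \ref{cor: question}, we ask
the following.

\begin{ques}
  Is $\alpha_k = 1/(k - 1)$ for all $k$ with $4 \le k \le 30$? More
  generally, for which pairs $(j, k)$ does Theorem \ref{thm: steps}
  hold?
\end{ques}

Wilf's conjecture itself presents a different difficulty. By
\eqref{eq: Q} and \eqref{eq: lambda}, it is equivalent to
$Q \ge (k - 2)(m - 1)/2$ for the tile of Lemma \ref{lem: tile}. Lemma
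\ref{lem: key} gives this when $k \ge 6$ and the tile has very long
lines in some direction, but it says nothing when all the lines are
short. The arguments of Section \ref{sec: tiles} allow arbitrary
weights, and so they ignore the relation
$\Gamma = \pi^{-1}(m\bb{Z})$ between the weights and the subgroup. We
expect that a proof of the full conjecture will have to use this
relation.

\begin{thebibliography}{10}

\bibitem{Eliahou1} S. Eliahou, \textit{Wilf's conjecture and Macaulay's
    theorem}, J. Eur. Math. Soc. \textbf{20} (2018), 2105--2129.
\bibitem{Eliahou2} S. Eliahou, \textit{A graph-theoretic approach to
    Wilf's conjecture}, Electron. J. Combin. \textbf{27} (2020), no. 2,
  Paper 2.15.
\bibitem{FGH} R. Fr\"oberg, C. Gottlieb, and R. H\"aggkvist,
  \textit{On numerical semigroups}, Semigroup Forum \textbf{35} (1987),
  no. 1, 63--83.
\bibitem{Svoray} Y. Svoray, \textit{A proof of Wilf's conjecture and
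    its equality case for (almost) every numerical semigroup},
  arXiv:2612.15621 (2026).
\bibitem{Wilf} H. Wilf, \textit{A circle-of-lights algorithm for the
    ``money-changing problem''}, American Mathematical Monthly
  \textbf{85} (1978), no. 7, 562--565.
\bibitem{Zhai} A. Zhai, \textit{An asymptotic result concerning a
    question of Wilf}, arXiv:1111.2779 (2011).

\end{thebibliography}
\end{document}
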